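\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\seq}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
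\newcommand{\bff}{\mathbf{f}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}

\title[Littlewood--Richardson rules among imaginary modules]{Littlewood--Richardson rules among imaginary modules over quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the $(q,t)$-characters of several infinite families of imaginary simple modules over the quantum loop algebras of type $\mathrm{ADE}$.
They are twisted quantum traces, taken over a Levi subalgebra, of a monodromy matrix with entries in the quantum Grothendieck ring.
Within each family, the composition multiplicities of tensor products are the Littlewood--Richardson coefficients of a simple Lie algebra.
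Every simple Lie algebra not of type $\mathrm{E}_8$ occurs in this way, including those of type $\mathrm{BCFG}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra of type $\mathrm{ADE}$, and $\Cc$ the Hernandez--Leclerc category~\cite{HL10} of finite-dimensional modules over its quantum loop algebra.
Two basic problems about $\Cc$ are to write down the $q$-characters of the simple modules and to decompose their tensor products.
Nakajima~\cite{Nak} gave an algorithmic solution of both through the canonical basis of the quantum Grothendieck ring $K_t(\Cc)$, which consists of the simple $(q,t)$-characters.
Most closed answers concern \textit{real} modules, that is, simple modules with a simple tensor square, such as those corresponding to cluster monomials~\cite{HL10, KKOPmc}.

The other simple modules are called \textit{imaginary}.
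The first ones were found by Leclerc~\cite{Lec}.
Further examples are due to Lapid--M\'inguez~\cite{LM}, Brito--Chari~\cite{BC} and Brito--Moura~\cite{BM} in type $\mathrm{A}$, and they can be carried to higher ranks by the inflations of Brito--Chari and Fujita~\cite{Fuj}.
More recently, Sakamoto~\cite{Sak} classified the imaginary modules in monoidal categorifications of cluster algebras of affine type, and Lee--Park~\cite{LP} constructed one-parameter families of imaginary modules in all types.

In this paper, we construct families of imaginary modules with many parameters, for which both problems have a closed solution.
Let $I$ be the Dynkin diagram of $\fg$, and $J \subsetneq I$ a non-empty connected subdiagram with the simple Lie algebra $\fg_J$.
Let $w$ be an element of the Weyl group of $\fg$ which permutes the simple roots $\alpha_j$, $j \in J$.
It defines a diagram automorphism of $\fg_J$, whose orbit Lie algebra we denote by $\fh$.
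For $w=1$, this is just $\fg_J$.
Let $P^+_w$ be the set of dominant weights $\la$ of $\fg$ such that $w\la-\la$ is orthogonal to all $\alpha_j$, $j \in J$.
Each $\la \in P^+_w$ restricts to a dominant weight $\bar\la$ of $\fh$.
We write $c_{\bar\la,\bar\mu}^{\bar\nu}$ for the tensor product multiplicities of $\fh$.

\begin{Thm}[= Theorems~\ref{Thm:canonical} and \ref{Thm:LR}] \label{Thm:intro}
Fix an integer $n$ not smaller than the Coxeter number of $\fg$.
There are mutually non-isomorphic simple modules $S_\la \in \Cc$, $\la \in P_w^+$, whose $(q,t)$-characters are
\[ \chi_{q,t}(S_\la) = \pm t^{|w\la-\la|^2/4} \Tr\left(K_{-2\rho_J} Z_J^{-1} Z^{w,1}\right). \]
In the Grothendieck ring $K(\Cc)$, they satisfy
\[ [S_\la \otimes S_\mu] = \sum_{\nu \in P_w^+ \cap (\la+\mu+Q_J)} c_{\bar\la,\bar\mu}^{\bar\nu}\,[S_\nu], \]
where $Q_J$ is the root lattice of $\fg_J$.
The module $S_\la$ is imaginary if and only if $\bar\la \neq 0$.
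\end{Thm}

Here $Z$ is an explicit product of $2n$ triangular matrices with entries in $K_t(\Cc)$, acting on the simple $U_t(\fg)$-module of highest weight $\la$.
The matrix $Z^{w,1}$ is one of its blocks, and $Z_J$ is the analogous product for $\fg_J$.
By choosing $(\fg,J,w)$ suitably, we get the following.

\begin{Cor}[= Corollary~\ref{Cor:types}]
Let $\fh$ be any complex simple Lie algebra not of type $\mathrm{E}_8$.
Then the Littlewood--Richardson rule of $\fh$ is the tensor product rule, in the sense of Theorem~\ref{Thm:intro}, of a family of simple modules over a quantum loop algebra of type $\mathrm{ADE}$.
\end{Cor}

For instance, the rules of $\mathrm{G}_2$, $\mathrm{F}_4$ and $\mathrm{E}_7$ appear for $\fg$ of type $\mathrm{E}_6$, $\mathrm{E}_7$ and $\mathrm{E}_8$ respectively.
It also follows that the $q$-characters $\chi_q(S_\la)$ are given by the Weyl character formula of $\fh$ (Corollary~\ref{Cor:Weyl}).

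As in \cite{Fuj}, we work with the presentation of $K_t(\Cc)$ as a bosonic extension due to Hernandez--Leclerc~\cite{HL}.
We recognize canonical basis elements by their norms, following Lusztig~\cite[Chapter 14]{Lus}, with respect to the bilinear form of Kashiwara--Kim--Oh--Park~\cite{KKOP}.
The key observation is that the Gram matrix of the entries of $Z$ is essentially the $n$-th power of the quantum Casimir operator of $\fg$.
Multiplication by $Z_J^{-1}$ divides it by the Casimir operator of $\fg_J$.
The gap between the two spectra is so large that only the trivial representation contributes to the norm of the trace as $t \to \infty$.

Several ingredients have precedents.
Berenstein--Greenstein~\cite{BG} conjectured that the quantum traces of simple modules belong, up to sign, to their double canonical basis of a quantum group.
At $t=1$ and $w=1$, the matrix $Z_J^{-1}Z^{1,1}$ is modeled on the Levi-valued moment map of Boalch's fission spaces~\cite{Boa}.
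Outside the category $\Cc$, canonical basis elements multiplying like irreducible characters are known in the half of a quantum affine algebra~\cite{BN}, and the Wilson lines play a similar role in the coherent Satake category~\cite{CW}.

\subsection*{Organization}
In \S\ref{Sec:prel}, we collect the facts we use about $K_t(\Cc)$.
In \S\ref{Sec:mono}, we define the matrix $Z$, determine its behavior under the bar-involution, and compute its Gram matrix.
In \S\ref{Sec:trace}, we prove that the traces belong to the canonical basis.
The tensor product rule and examples are given in \S\ref{Sec:LR}.

\section{Preliminaries} \label{Sec:prel}
We set up the notation for quantum groups in \S\ref{Ssec:notation}, and state the known results on $K_t(\Cc)$ in \S\ref{Ssec:boson}.

\subsection{Notation} \label{Ssec:notation}
Let $\fg$ be a simple Lie algebra of type $\mathrm{ADE}$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ $(i \in I)$.
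We write $R \supset R^+$ for the (positive) roots, $P \supset P^+$ for the (dominant) weights, $W$ for the Weyl group, $w_0$ for its longest element, $\rho$ for the Weyl vector, and $h$ for the Coxeter number.
The invariant form is normalized by $(\alpha_i,\alpha_i)=2$.
We put
\[ |\mu|^2 \seq (\mu,\mu), \qquad c(\mu) \seq (\mu,\mu+2\rho) \qquad (\mu \in P). \]

Let $U = U_t(\fg)$ be the quantized enveloping algebra over $\Q(t^{1/2})$, with generators $E_i, F_i, K_i^{\pm 1}$ and the conventions of \cite{Lus} for $v=t$.
We also write $E_i^+ \seq E_i$ and $E_i^- \seq F_i$.
For $\beta$ in the root lattice, $K_\beta$ acts on a vector of weight $\mu$ by $t^{(\beta,\mu)}$.
Let $\omega$ be the automorphism of $U$ exchanging $E_i$ with $F_i$ and inverting $K_i$.

For $\la \in P^+$, let $V(\la)$ be the simple $U$-module with highest weight vector $v_\la$.
It has a $\Z[t^{\pm1}]$-form, a bar-involution commuting with all $E_i$ and $F_i$, and a symmetric bilinear form for which $E_i$ is adjoint to $F_i$, $K_i$ is self-adjoint, and $(v_\la,v_\la)=1$.
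This \textit{contravariant form} is positive definite when $t$ is specialized to a real number $>1$.
The extremal vectors $v_{u\la}$, $u \in W$, obtained from $v_\la$ by divided powers, are bar-invariant and have norm $1$.
We put $\dim_t V(\la) \seq \Tr(K_{2\rho}) = \Tr(K_{-2\rho})$, which has the leading term $t^{(2\rho,\la)}$.

Let $\bff$ be Lusztig's algebra generated by $\theta_i$, $i \in I$.
We use its bilinear form with $(\theta_i,\theta_i) = (1-t^{-2})^{-1}$, its twisted derivations $r_i$ and ${}_ir$, and the homomorphisms $x \mapsto x^\pm$ to $U$ with $\theta_i^\pm = E_i^\pm$.
The weight of a homogeneous $x \in \bff$ is denoted by $\deg x$, so that $\deg \theta_i = \alpha_i$.
Let $\bB$ be the canonical basis of $\bff$, and $\{b^* \mid b \in \bB\}$ the dual basis.
By \cite[1.2.13]{Lus}, we have
\begin{equation} \label{eq:dual}
\begin{split}
\sum_{b} b \otimes r_i(b^*) &= (1-t^{-2})\sum_b b\theta_i \otimes b^*, \\
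\sum_{b} b \otimes {}_ir(b^*) &= (1-t^{-2})\sum_b \theta_i b \otimes b^*.
\end{split}
\end{equation}
By \cite[4.1.2]{Lus}, the quasi-$R$-matrix $\Theta = \sum_b (-t)^{(\rho,\deg b)} b^- \otimes b^{*+}$ satisfies $\Delta(x)\Theta = \Theta\ol{\Delta}(x)$ for $x \in U$, where
\begin{align*}
\Delta(E_i) &= E_i \otimes 1 + K_i \otimes E_i, & \Delta(F_i) &= F_i \otimes K_i^{-1} + 1 \otimes F_i, \\
\ol\Delta(E_i) &= E_i \otimes 1 + K_i^{-1} \otimes E_i, & \ol\Delta(F_i) &= F_i \otimes K_i + 1 \otimes F_i.
\end{align*}

\subsection{Quantum Grothendieck rings and bosonic extensions} \label{Ssec:boson}
Let $\Cc$ be the category $\Cc_\Z$ of \cite{HL10} for the quantum loop algebra $U_q(L\fg)$, where $q$ is not a root of unity.
Its Grothendieck ring $K(\Cc)$ is a polynomial ring, which we identify with the ring of $q$-characters.
The quantum Grothendieck ring $K_t(\Cc)$ is a $\Z[t^{\pm1/2}]$-algebra.
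The $(q,t)$-characters $\chi_{q,t}(S)$ of the simple modules $S \in \Cc$ form a bar-invariant basis of it, called the \textit{canonical basis}.
By Nakajima~\cite{Nak}, the specialization $\ev_{t=1} \colon K_t(\Cc) \to K(\Cc)$ at $t^{1/2}=1$ sends $\chi_{q,t}(S)$ to $[S]$.

The \textit{bosonic extension} $\hA$ is the $\Q(t^{1/2})$-algebra generated by $e_{i,k}$ $(i \in I, k \in \Z)$, subject to the quantum Serre relations among $\{e_{i,k}\}_{i \in I}$ for each $k$, and
\[ e_{i,k}e_{j,l} = t^{(-1)^{k+l}(\alpha_i,\alpha_j)} e_{j,l}e_{i,k} + (1-t^{-2})\delta_{i,j}\delta_{k+1,l} \qquad (k<l). \]
We call $k$ the \textit{level} of $e_{i,k}$.
The algebra $\hA$ is graded by $\wt e_{i,k} \seq (-1)^k\alpha_i$.
Its bar-involution is the anti-automorphism fixing all $e_{i,k}$ and inverting $t^{1/2}$.
We define homomorphisms
\[ \iota_k \colon \bff \to \hA, \qquad \theta_i \mapsto \theta_{i,k} \seq \frac{t^{1/2}}{t-t^{-1}}\,e_{i,k}. \]
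For a homogeneous $x \in \bff$, the defining relations give
\begin{equation} \label{eq:comm}
\begin{split}
\theta_{i,l-1}\,\iota_l(x) &= t^{-(\alpha_i,\deg x)}\Big(\iota_l(x)\,\theta_{i,l-1} + \frac{t^2}{t-t^{-1}}\,\iota_l(r_i(x))\Big), \\
\iota_l(x)\,\theta_{i,l+1} &= t^{-(\alpha_i,\deg x)}\Big(\theta_{i,l+1}\,\iota_l(x) + \frac{t^2}{t-t^{-1}}\,\iota_l({}_ir(x))\Big).
\end{split}
\end{equation}

\begin{Thm}[Hernandez--Leclerc~\cite{HL}, Kashiwara--Kim--Oh--Park~\cite{KKOP}] \label{Thm:known}
\hfil
\begin{enumerate}
\item \label{k1}
The ordered product $\cdots \iota_1(x_1)\iota_0(x_0)\iota_{-1}(x_{-1})\cdots$ identifies $\hA$, as a vector space, with the restricted tensor product of copies of $\bff$ indexed by $\Z$.
\item \label{k2}
A choice of height function gives an isomorphism $\hA \simeq K_t(\Cc) \otimes \Q(t^{1/2})$ compatible with the bar-involutions.
The canonical basis is homogeneous, and it contains $t^{|\deg b|^2/4}\iota_k(b^*)$ for all $b \in \bB$ and $k \in \Z$.
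\item \label{k3}
There is a symmetric bilinear form $(\cdot,\cdot)$ on $\hA$, with different weight spaces orthogonal, such that
\begin{equation} \label{eq:adj}
(e_{i,k}x,y) = (x,ye_{i,k+1}).
\end{equation}
The rescaled form $\langle x,y\rangle \seq t^{|\wt x|^2/2}(x,y)$ satisfies
\begin{equation} \label{eq:prod}
\langle \cdots\iota_1(x_1)\iota_0(x_0)\cdots, \ \cdots\iota_1(y_1)\iota_0(y_0)\cdots \rangle = \prod_{k} (x_k,y_k).
\end{equation}
\item \label{k4}
For elements $x,y$ of the canonical basis, $(x,y) \to \delta_{x,y}$ as $t \to \infty$.
\end{enumerate}
\end{Thm}

In \cite{KKOP}, our $t^{-1}$ and $e_{i,k}$ are written $q$ and $f_{i,k}$, and the canonical basis is identified with the normalized global basis.
We fix an isomorphism as in \eqref{k2} and regard $K_t(\Cc)$ as a subring of $\hA$.

\section{Monodromy matrices} \label{Sec:mono}
In this section, we attach to $V = V(\la)$ an element $Z \in \End(V)\otimes\hA$.
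We view such elements as matrices over $\hA$, by using a bar-invariant weight basis of the $\Z[t^{\pm1}]$-form of $V$.
The block of a matrix $X$ mapping $V_\mu$ to $V_{\mu'}$ is denoted by $X_{\mu',\mu}$.
We say that $X$ is \textit{homogeneous} if the entries of each $X_{\mu',\mu}$ have weight $\mu'-\mu$.

\subsection{Definition}
For $l \in \Z$, we put $\ep \seq (-1)^l$ and
\[ N_l \seq \sum_{b \in \bB} b^{\ep} \otimes \iota_l(b^*) \in \End(V) \otimes \hA. \]
Let $g_l \in \End(V)$ act on $V_\mu$ by $(-1)^{(\rho,\la-\mu)}t^{(c(\ep\mu)-c(\la))/2}$.
The exponent of $t$ is an integer.

\begin{Def}
For $n \ge 1$, the \textit{monodromy matrix} of $V$ is
\[ Z \seq N_{2n}\,g_{2n-1}N_{2n-1}\cdots g_2N_2\,g_1N_1. \]
\end{Def}

Each $N_l$ is unitriangular.
So $Z$ is invertible, and $Z^{\pm1}$ are homogeneous matrices over $K_t(\Cc)$ by Theorem~\ref{Thm:known}~\eqref{k2}.

We describe how $Z$ commutes with the generators.
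Put $s_l(k) \seq (-1)^k$ for $k \ge l$, and $s_l(k) \seq -(-1)^k$ for $k<l$.
With $\ep = (-1)^l$, we define elements of $\End(V)\otimes\hA$ by
\begin{align*}
A_l(i,k) &\seq K_i^{s_l(k)}\theta_{i,k} + \delta_{k,l-1}\,t^{-1}K_i^{\ep}E_i^{\ep} - \delta_{k,l}\,tE_i^{-\ep}, \\
B_l(i,k) &\seq K_i^{s_{l+1}(k)}\theta_{i,k} - \delta_{k,l}\,tE_i^{-\ep} + \delta_{k,l+1}\,t^{-1}E_i^{\ep}K_i^{-\ep}.
\end{align*}

\begin{Lem} \label{Lem:inter}
For all $i \in I$ and $k \in \Z$, we have $Z A_1(i,k) = B_{2n}(i,k) Z$.
\end{Lem}
\begin{proof}
It suffices to show $N_lA_l(i,k) = B_l(i,k)N_l$ and $g_lB_l(i,k) = A_{l+1}(i,k)g_l$.
We treat even $l$.
The odd case is its image under $\omega$.

For $|k-l|>1$, the element $K_i^{s_l(k)}\theta_{i,k}$ commutes with every summand of $N_l$.
For $k = l\mp1$, the formulas \eqref{eq:dual} and \eqref{eq:comm} give
\begin{align*}
K_i\theta_{i,l-1}N_l &= N_l(K_i\theta_{i,l-1} + t^{-1}K_iE_i), \\
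N_lK_i^{-1}\theta_{i,l+1} &= (K_i^{-1}\theta_{i,l+1} + t^{-1}E_iK_i^{-1})N_l.
\end{align*}
For $k=l$, apply the homomorphism $F_j \mapsto -t^{-1}\theta_{j,l}$ to the first tensor factor of $\Delta(F_i)\Theta = \Theta\ol\Delta(F_i)$.
It turns $\Theta$ into $N_l$, and we get
\[ (K_i^{-1}\theta_{i,l} - tF_i)N_l = N_l(K_i\theta_{i,l} - tF_i). \]
This proves the first identity.
The second follows from $g_lE_ig_l^{-1} = -t^2E_iK_i$ and $g_lF_ig_l^{-1} = -t^{-2}K_i^{-1}F_i$.
\end{proof}

If a homogeneous matrix commutes with $A_1(i,k)$ for some $k \ge 2$, then each of its entries $x$ satisfies
\begin{equation} \label{eq:tcomm}
x\,e_{i,k} = t^{(\wt x,\wt e_{i,k})}\,e_{i,k}\,x.
\end{equation}

\begin{Lem} \label{Lem:Schur}
Let $X$ be a homogeneous matrix whose entries involve only levels $\ge 1$.
If $X$ commutes with all $A_1(i,k)$, then $X$ is a scalar.
\end{Lem}
\begin{proof}
Suppose that an entry $x$ involves only levels $\le l$, where $l \ge 1$.
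Write $x = \sum_p \iota_l(a_p)x_p$ with homogeneous $a_p \in \bff$ and linearly independent homogeneous $x_p$ of levels $<l$.
By \eqref{eq:comm}, the relation \eqref{eq:tcomm} for $k=l+1$ says that ${}_ir(a_p)=0$ for all $i$ and $p$.
Hence the $a_p$ are scalars by \cite[1.2.15]{Lus}.
By descending induction on $l$, we get $X \in \End(V)$.
Now $X$ preserves the weight spaces, and it commutes with all $F_i$ by the case $k=0$.
So it is a scalar.
\end{proof}

\subsection{Symmetries}
For a matrix $X$, we write $\ol X$ for the matrix obtained by applying the bar-involution to each entry.

\begin{Prop} \label{Prop:bar}
Put $Y \seq Z^{-1}$.
For all weights $\mu,\mu'$ of $V$, we have
\[ \ol{Z_{\mu',\mu}} = t^{|\mu'-\mu|^2/2}Z_{\mu',\mu}, \qquad \ol{Y_{\mu,\mu'}} = t^{-|\mu'-\mu|^2/2-(2\rho,\mu+\mu')}Y_{\mu,\mu'}. \]
\end{Prop}
\begin{proof}
We have to show that the matrices $z$ and $y$ given by
\[ z_{\mu',\mu} \seq t^{|\mu'-\mu|^2/4}Z_{\mu',\mu}, \qquad y_{\mu,\mu'} \seq t^{-|\mu'-\mu|^2/4-(\rho,\mu+\mu')}Y_{\mu,\mu'} \]
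are bar-invariant.
Fix $(i,k)$ and put
\[ m \seq (\alpha_i,\mu), \quad m' \seq (\alpha_i,\mu'), \quad a \seq \frac{s_1(k)m - s_{2n+1}(k)m'}{2}. \]
We write $[x,e]_a \seq (t^axe - t^{-a}ex)/(t-t^{-1})$.
The pair $(s_1(k),s_{2n+1}(k))$ is $(-1,-1)$ for $k=0$ and $k = 2n+1$, $(-1,1)$ for $k=1$, and $(1,-1)$ for $k=2n$.
Also, $|\mu'-\mu\pm\alpha_i|^2 = |\mu'-\mu|^2 \pm 2(m'-m)+2$.
With these, the blocks of the identities $ZA_1(i,k) = B_{2n}(i,k)Z$ and $YB_{2n}(i,k) = A_1(i,k)Y$ become respectively
\begin{align*}
[z_{\mu',\mu},e_{i,k}]_{a} &= (-\delta_{k,0}\,zF_i + \delta_{k,1}\,zE_i - \delta_{k,2n}\,F_iz + \delta_{k,2n+1}\,E_iz)_{\mu',\mu}, \\
[y_{\mu,\mu'},e_{i,k}]_{-a} &= (\delta_{k,0}\,F_iy - \delta_{k,1}\,E_iy + \delta_{k,2n}\,yF_i - \delta_{k,2n+1}\,yE_i)_{\mu,\mu'}.
\end{align*}
Since $\ol{[x,e_{i,k}]_a} = [\ol x,e_{i,k}]_a$, the matrices $\ol z$ and $\ol y$ satisfy the same equations.
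By Lemma~\ref{Lem:Schur}, there are scalars $\zeta,\zeta'$ with $\ol z = \zeta z$ and $\ol y = \zeta' y$.

To find $\zeta$, we filter $\hA$ by the length of words.
The entry $z_{\la,\la} = Z_{\la,\la}$ is a sum over sequences of weights $\la = \mu_0,\mu_1,\ldots,\mu_{2n} = \la$.
Only the sequence alternating between $\la$ and $w_0\la$ contributes to the top degree.
Its contribution is $\pm x_{2n}\cdots x_1$, where $x_l$ is a non-zero linear combination of the $\iota_l(b^*)$, $\deg b = \la-w_0\la$, with bar-invariant coefficients.
By Theorem~\ref{Thm:known}~\eqref{k2}, we have $\ol{x_l} = t^{|\wt x_l|^2/2}x_l$.
Modulo lower degrees, we have $x_kx_l \equiv t^{(\wt x_k,\wt x_l)}x_lx_k$ for $k<l$.
As $\sum_l \wt x_l = 0$, the product $x_{2n}\cdots x_1$ is bar-invariant modulo lower degrees.
Hence $\zeta=1$.

It follows that $\ol{\Tr(K_{-2\rho}YZ)} = \zeta'\Tr(K_{-2\rho}ZY)$.
Both traces are equal to $\dim_tV$, and so $\zeta'=1$.
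\end{proof}

Let $x \mapsto x^\star$ be the $\Q(t^{1/2})$-linear anti-automorphism of $\hA$ with $e_{i,k}^\star = e_{i,2n+1-k}$.

\begin{Lem} \label{Lem:star}
The map $\star$ preserves the form $(\cdot,\cdot)$.
Applying $\star$ to the entries of $Z$ gives the transpose of $Z$ with respect to the contravariant form.
The same holds for $Z^{-1}$.
\end{Lem}
\begin{proof}
The anti-automorphism of $\bff$ fixing all $\theta_i$ is an isometry \cite[1.2.8]{Lus}.
Together with \eqref{eq:prod}, this gives the first assertion.
It also shows that the anti-automorphism (transpose)$\,\otimes\,\star$ of $\End(V)\otimes\hA$ sends $N_l$ to $N_{2n+1-l}$.
It fixes $g_l = g_{2n-l}$, and therefore it fixes $Z^{\pm1}$.
\end{proof}

\subsection{The Gram matrix}
Let $V' = V(\la')$ be another simple module.
We mark the objects attached to $V'$ by a prime.
For $X \in \End(V)\otimes\hA$ and $X' \in \End(V')\otimes\hA$, we define $\langle X,X'\rangle \in \End(V\otimes V')$ by pairing the $\hA$-components.

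We make $H \seq V \otimes V'$ into a $U$-module by letting $E_i,F_i,K_i$ act as
\begin{gather*}
\sE_i \seq -tE_i\otimes 1 + K_i^{-1}\otimes F_i, \qquad \sF_i \seq -t^{-1}F_i\otimes K_i^{-1} + 1\otimes E_i, \\
\sK_i \seq K_i\otimes K_i^{-1}.
\end{gather*}
This is the action $x \mapsto D^{-1}(1\otimes\omega)(\ol\Delta(x))D$, where $D$ acts on $V_\mu\otimes V'$ by $(-t)^{(\rho,\la-\mu)}$.
Thus $H \simeq V \otimes V'^*$, and $V_\mu\otimes V'_{\mu'}$ has weight $\mu-\mu'$.
For $\kappa \in P^+$, let $\sP_\kappa$ be the projection of $H$ onto its $V(\kappa)$-isotypic component, and $m_\kappa$ the multiplicity of $V(\kappa)$ in $H$.

\begin{Prop} \label{Prop:Gram}
The operator $\langle g_{2n}Z, g'_{2n}Z'\rangle$ acts on the vectors of weight $\eta$ in $\sP_\kappa H$ by the scalar $t^{n(|\eta|^2-c(\kappa))}$.
\end{Prop}
\begin{proof}
By \eqref{eq:prod}, this operator is the $n$-th power of
\[ \Gamma \seq (g_2\otimes g_2')\langle N_2,N_2'\rangle\,(g_1\otimes g_1')\langle N_1,N_1'\rangle, \]
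and $\langle N_l,N_l'\rangle = \sum_b b^\ep\otimes b^{*\ep}$.
Let $\Theta$ and its flip $\Theta^{21}$ act on $V \otimes V'$ through $1\otimes\omega$.
Then
\[ \langle N_1,N_1'\rangle = D^{-1}\Theta D, \qquad \langle N_2,N_2'\rangle = D\Theta^{21}D^{-1}. \]
After adjoining a root of $t$, let $\Pi$ act on $V_\mu\otimes V'_{\mu'}$ by $t^{(\mu,\mu')}$.
On the weight space $H_\eta$, we have
\[ g_l\otimes g_l' = (-1)^{(\rho,\la-\la'-\eta)}\,t^{(|\eta|^2-c(\la)-c(\la'))/2+\ep(\rho,2\la-\eta)}\,\Pi D^{-2\ep}. \]
Hence, on $H_\eta$,
\[ \Gamma = t^{|\eta|^2-c(\la)-c(\la')}\,(\Theta D)^{-1}(\Theta\Pi\Theta^{21}\Pi)(\Theta D). \]
By \cite[32.1.5]{Lus}, $\Theta\Pi\Theta^{21}\Pi$ is the square of the braiding for the action $(1\otimes\omega)\Delta$.
By Drinfeld's formula for the ribbon element~\cite{Dri}, it acts on the $V(\kappa)$-isotypic component by $t^{c(\la)+c(\la')-c(\kappa)}$.
Since $\Theta D$ intertwines the action on $H$ with $(1\otimes\omega)\Delta$, the assertion follows.
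\end{proof}

We need two more properties of $H$.

\begin{Lem} \label{Lem:H}
\hfil
\begin{enumerate}
\item \label{H1}
Let $t>1$ be real.
Rescale the product of the contravariant forms on each $V_\mu\otimes V'_{\mu'}$ by $t^{-(c(\mu)+c(\mu'))/2}$.
For the resulting inner product on $H$, the adjoint of $\sE_i$ is $\sK_i^{-1}\sF_i$.
In particular, each $\sP_\kappa$ is an orthogonal projection.
\item \label{H2}
For $X \in \End_U(H)$, the partial trace $\Tr_V((K_{-2\rho}\otimes1)X)$ is a scalar operator on $V'$, and
\[ \Tr((K_{-2\rho}\otimes K_{-2\rho})X) = \sum_\kappa \dim_tV(\kappa)\Tr(X_\kappa), \]
where $X_\kappa$ is the action of $X$ on the multiplicity space of $V(\kappa)$.
For $X = \sP_\kappa$, the scalar is $m_\kappa\dim_tV(\kappa)/\dim_tV'$.
\end{enumerate}
\end{Lem}
\begin{proof}
Conjugation by the operator $t^{c(\mu)/2}$ sends $E_i$ to $K_iE_i$ and $F_i$ to $F_iK_i^{-1}$.
So the adjoint of $\sE_i$ is $-tF_iK_i^{-1}\otimes1 + K_i^{-1}\otimes K_iE_i = \sK_i^{-1}\sF_i$, which proves \eqref{H1}.

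For \eqref{H2}, let $T(X)$ be the partial trace in question.
From $1\otimes F_i = (K_i\otimes1)(\sE_i + tE_i\otimes1)$ and $\sE_iX = X\sE_i$, we get
\[ F_iT(X) - T(X)F_i = t\,T((K_iE_i\otimes1)X) - t\,T((K_i\otimes1)X(E_i\otimes1)). \]
This is zero because $E_i$ commutes with $K_{-2\rho}K_i$.
As $T(X)$ preserves the weight spaces, it is a scalar.
Therefore we may replace $K_{-2\rho}\otimes K_{-2\rho}$ in the full trace by $K_{-2\rho}\otimes K_{2\rho}$, which is the action of $K_{-2\rho}$ on $H$.
The remaining assertions follow.
\end{proof}

\section{Levi traces} \label{Sec:trace}
We define the traces in \S\ref{Ssec:const} and estimate their norms in \S\ref{Ssec:norm}.
In \S\ref{Ssec:canonical}, we conclude that they are simple $(q,t)$-characters up to sign.

\subsection{Construction} \label{Ssec:const}
Fix a non-empty connected subdiagram $J \subsetneq I$.
The objects attached to $\fg_J$ carry the subscript $J$.
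In particular, $h_J<h$ is its Coxeter number, and $\hA_J$ is the subalgebra of $\hA$ generated by the $e_{j,k}$ with $j \in J$.
By \eqref{eq:prod}, the inclusion $\hA_J \subset \hA$ preserves the bilinear forms.
We put $c_J(\mu) \seq (\mu,\mu+2\rho_J)$ for $\mu \in P$.
Note that $\rho-\rho_J$ is orthogonal to the root lattice $Q_J$.

Fix also $w \in W$ such that $w\alpha_j = \alpha_{\sigma(j)}$ for a permutation $\sigma$ of $J$, and put
\[ P_w^+ \seq \{\la \in P^+ \mid (\la,\alpha_j) = (\la,\alpha_{\sigma(j)}) \text{ for all } j \in J\}. \]
Let $\la \in P_w^+$, $V = V(\la)$ and $u \in \{1,w\}$.
The weight $d_u \seq u\la-\la$ is orthogonal to $Q_J$.
The subspace
\[ V^u \seq \bigoplus_{\mu \in u\la+Q_J}V_\mu \]
is the simple $U_J$-module with highest weight vector $v_{u\la}$.
Let $p_u \colon V \to V^u$ be the projection, and $\phi_u \colon V^u \to V^1$ the isomorphism of $U_J$-modules sending $v_{u\la}$ to $v_\la$.
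It is an isometry and commutes with the bar-involution.
It also identifies the $\Z[t^{\pm1}]$-forms, because Lusztig's braid operator for $w$ maps the form of $V^1$ onto that of $V^w$ and intertwines $F_j$ with $F_{\sigma(j)}$.

For $u,u' \in \{1,w\}$, we put
\[ Z^{u',u} \seq \phi_{u'}\,p_{u'}\,Z\,\phi_u^{-1} \in \End(V^1)\otimes\hA. \]
Let $Z_J \in \End(V^1)\otimes\hA_J$ be the monodromy matrix of the $U_J$-module $V^1$, with the same $n$.

\begin{Def}
The \textit{Levi trace} of $\la \in P_w^+$ is
\[ \tau_\la \seq t^{|d_w|^2/4}\Tr_{V^1}\left(K_{-2\rho_J}Z_J^{-1}Z^{w,1}\right) \in K_t(\Cc). \]
We define $\tilde\tau_\la$ by the same formula with $Z^{1,w}$ in place of $Z^{w,1}$.
\end{Def}

The elements $\tau_\la$ and $\tilde\tau_\la$ have weights $d_w$ and $-d_w$ respectively.

\begin{Lem} \label{Lem:bartau}
We have $\ol{\tau_\la} = \tilde\tau_\la^{\,\star}$.
\end{Lem}
\begin{proof}
The block $Z^{w,1}_{\mu',\mu}$ comes from $Z_{\mu'+d_w,\mu}$, and we have $|\mu'+d_w-\mu|^2 = |\mu'-\mu|^2+|d_w|^2$.
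So Proposition~\ref{Prop:bar}, applied to $Z$ and to $Z_J^{-1}$, gives
\[ \ol{\tau_\la} = t^{|d_w|^2/4}\Tr\left(K_{-2\rho_J}Z^{w,1}Z_J^{-1}\right). \]
By Lemma~\ref{Lem:star}, the right-hand side is $\tilde\tau_\la^{\,\star}$.
\end{proof}

\subsection{The norm estimate} \label{Ssec:norm}
From now on, we assume
\begin{equation} \label{eq:n}
n > \frac{h-2}{h-h_J} \ \text{ if $w=1$}, \qquad n > \frac{h-2}{h-h_J}+1 \ \text{ if $w \neq 1$}.
\end{equation}
This holds whenever $n \ge h$.
We begin with two lemmas.
The first separates $\hA_J$ from its centralizer.

\begin{Lem} \label{Lem:factor}
Let $x,x' \in \hA$ be homogeneous elements satisfying \eqref{eq:tcomm} for all $i \in J$ and $k \ge 2$.
Let $y,y' \in \hA_J$ involve only levels $\ge 1$.
Then
\[ \langle yx,y'x'\rangle = \langle y,y'\rangle\langle x,x'\rangle. \]
\end{Lem}
\begin{proof}
We first show that
\begin{equation} \label{eq:const}
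(x,ax') = (1,a)(x,x')
\end{equation}
for any $a \in \hA_J$ of levels $\ge 1$.
By Theorem~\ref{Thm:known}~\eqref{k1}, it suffices to prove $(x,ax')=0$ for $a = e_{j,k}a'$, where $a'$ is a monomial of levels $\le k$.
For $l \ge k$, we use \eqref{eq:adj} twice, together with \eqref{eq:tcomm} and the symmetry of the form.
Writing $\doteq$ for equality up to a power of $t$, we get
\begin{align*}
(x,e_{j,l}a'x') &= (xe_{j,l+1},a'x') \doteq (e_{j,l+1}x,a'x') \\
&= (x,a'x'e_{j,l+2}) \doteq (x,e_{j,l+2}a'x').
\end{align*}
For large $l$, this vanishes by \eqref{eq:prod}.
This proves \eqref{eq:const}.

We may assume that $y$ is a monomial.
Let $y_+$ be obtained from $y$ by raising all levels by one, so that $\wt y_+ = -\wt y$.
By \eqref{eq:adj}, \eqref{eq:tcomm} and \eqref{eq:const},
\begin{align*}
(yx,y'x') &= (x,y'x'y_+) = t^{-(\wt x',\wt y)}(x,y'y_+x') \\
&= t^{-(\wt x',\wt y)}(y,y')(x,x').
\end{align*}
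Multiplying by $t^{|\wt x+\wt y|^2/2}$ gives the assertion.
\end{proof}

The second lemma is the gap between the two Casimir spectra.

\begin{Lem} \label{Lem:gap}
Let $0 \neq \kappa \in P^+$, and let $\kappa'$ be a weight of $V(\kappa)$ which is dominant for $\fg_J$.
Then $n(c(\kappa)-c_J(\kappa'))$ is greater than $(2\rho_J,\kappa')$ if $w=1$, and greater than $(2\rho,\kappa)$ if $w \neq 1$.
\end{Lem}
\begin{proof}
Put
\[ a \seq \sum_{\gamma \in R^+\setminus R_J}|(\gamma,\kappa')|, \qquad b \seq \sum_{\alpha\in R_J^+}|(\alpha,\kappa')| = (2\rho_J,\kappa'). \]
Every root of $R$ lies in exactly $h-2$ subsystems of type $\mathrm{A}_2$.
So $\alpha \in R_J^+$ lies in $h-h_J$ such subsystems not contained in $R_J$.
In each of them, the other two positive roots $\gamma,\gamma'$ are outside $R_J$, and $|(\alpha,\kappa')| \le |(\gamma,\kappa')|+|(\gamma',\kappa')|$.
Summing these inequalities gives
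\begin{equation} \label{eq:ab}
(h-h_J)\,b \le (h-2)\,a.
\end{equation}
In particular, $a=0$ forces $\kappa'=0$.

Let $\kappa^+$ be the dominant $W$-conjugate of $\kappa'$, and put $r \seq (2\rho,\kappa-\kappa^+) \ge 0$.
Then $(2\rho,\kappa) = r+a+b$, and $r+a>0$ because $\kappa \neq 0$.
As $|\kappa|^2 \ge |\kappa'|^2$, we have $c(\kappa)-c_J(\kappa') \ge r+a$.
By \eqref{eq:n} and \eqref{eq:ab}, we have $n(r+a)>b$ if $w=1$, and $(n-1)(r+a)>b$ if $w \neq 1$.
\end{proof}

\begin{Prop} \label{Prop:norm}
For $\la,\la' \in P_w^+$, both $(\tau_\la,\tau_{\la'})$ and $(\tilde\tau_\la,\tilde\tau_{\la'})$ tend to $\delta_{\la,\la'}$ as $t \to \infty$.
\end{Prop}
\begin{proof}
Let $(u',u)$ be $(w,1)$ for $\tau$ and $(1,w)$ for $\tilde\tau$, and let $\Sigma$ be the pairing in question.
For weight reasons, we may assume $w\la-\la = w\la'-\la'$.
By symmetry, we may also assume $z \le z'$, where $z \seq (2\rho-2\rho_J,\la)$ and $z' \seq (2\rho-2\rho_J,\la')$.

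\smallskip
\textit{Step 1: an exact formula.}
Put $M \seq Z_J^{-1}Z^{u',u}$.
The maps $p_{u'}$, $\phi_{u'}$ and $\phi_u$ commute with $U_J$.
So Lemma~\ref{Lem:inter}, for $\fg$ and for $\fg_J$, shows that $M$ commutes with $A_1(j,k)$ for all $j \in J$.
As $d_w$ is orthogonal to $Q_J$, the entries of $M$ satisfy \eqref{eq:tcomm} for $i \in J$ and $k \ge 2$.
By Lemma~\ref{Lem:factor},
\begin{equation} \label{eq:ZM}
\langle Z^{u',u},(Z')^{u',u}\rangle = \langle Z_J,Z_J'\rangle\langle M,M'\rangle.
\end{equation}

The subspace $H^u \seq V^u\otimes (V')^u$ of $H$ is a $U_J$-submodule.
Let $\pi_u \colon H \to H^u$ be the projection.
The map $\Phi_u \seq \phi_u\otimes\phi_u' \colon H^u \to H^1$ is an isomorphism of $U_J$-modules which preserves the weights in $P$.
Let $\sP^J_{\kappa'}$ be the isotypic projections of $H^1$, where $\kappa' \in P$ denotes the highest weight.

For $\mu \in \la+Q_J$, we have
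\begin{equation} \label{eq:shift}
c(\mu+d_u) = c(\mu)+2(\rho,d_u), \qquad c(\mu)-c(\la) = c_J(\mu)-c_J(\la).
\end{equation}
Hence $\phi_{u'}g_{2n} = (-t)^{(\rho,d_{u'})}g_{J,2n}\phi_{u'}$ on $V^{u'}$.
We apply Proposition~\ref{Prop:Gram} to both $\fg$ and $\fg_J$ in \eqref{eq:ZM}.
The factors $t^{n|\eta|^2}$ cancel, and we obtain
\[ \langle M,M'\rangle = t^{-2(\rho,d_{u'})}\sum_{\kappa,\kappa'}t^{-n(c(\kappa)-c_J(\kappa'))}\,\sP^J_{\kappa'}\Phi_{u'}\pi_{u'}\sP_\kappa\Phi_u^{-1}. \]
Write $\tr_J(X) \seq \Tr((K_{-2\rho_J}\otimes K_{-2\rho_J})X)$.
The normalization of the Levi traces gives $\Sigma = \tr_J\langle M,M'\rangle$.
Thus
\begin{equation} \label{eq:Sigma}
\Sigma = \sum_{\kappa,\kappa'}t^{-n(c(\kappa)-c_J(\kappa'))}\,\Sigma_{\kappa,\kappa'},
\end{equation}
where
\[ \Sigma_{\kappa,\kappa'} \seq t^{-2(\rho,d_{u'})}\tr_J\left(\sP^J_{\kappa'}\Phi_{u'}\pi_{u'}\sP_\kappa\Phi_u^{-1}\right). \]
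This vanishes unless $\kappa'$ is a weight of $V(\kappa)$.

\smallskip
\textit{Step 2: a bound for each term.}
Let $t>1$ be real, and give $H$ the inner product of Lemma~\ref{Lem:H}~\eqref{H1}.
We claim that
\begin{equation} \label{eq:bound}
|\Sigma_{\kappa,\kappa'}| \le m_\kappa\dim_tV(\kappa)\cdot\nu(t), \qquad \nu(t) \seq t^{z}\,\frac{\dim_t(V')^1}{\dim_tV'},
\end{equation}
with equality when $\kappa=\kappa'=0$.
Here $\dim_t(V')^1$ is taken for $U_J$.

By \eqref{eq:shift}, the map $\Psi_u \seq t^{-(\rho,d_u)}\Phi_u$ is an isometry.
Put $X_u \seq \sP_\kappa\Psi_u^{-1}\sP^J_{\kappa'} \colon H^1 \to H$, and let $X_u^\dagger$ be its adjoint.
Then
\[ \Sigma_{\kappa,\kappa'} = t^{-(\rho,d_u+d_{u'})}\tr_J(X_{u'}^\dagger X_u). \]
By Lemma~\ref{Lem:H}~\eqref{H2} for $\fg_J$, the functional $\tr_J$ is a positive trace on $\End_{U_J}(H^1)$.
The Cauchy--Schwarz inequality therefore gives
\begin{equation} \label{eq:CS}
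|\Sigma_{\kappa,\kappa'}| \le t^{-(\rho,d_u+d_{u'})}\sqrt{a_ua_{u'}},
\end{equation}
where $a_u \seq \Tr_{H^u}((K_{-2\rho_J}\otimes K_{-2\rho_J})\pi_u\sP_\kappa)$.

On $V^u$, we have $K_{-2\rho_J} = t^{z+2(\rho,d_u)}K_{-2\rho}$.
Since $\sP_\kappa$ is an orthogonal projection, its diagonal block on each $V_\mu\otimes V'_{\mu'}$ has a non-negative trace.
So we may enlarge $V^u$ to $V$ in the first tensor factor, and Lemma~\ref{Lem:H}~\eqref{H2} for $\fg$ yields
\begin{equation} \label{eq:au}
\begin{split}
a_u &\le t^{z+2(\rho,d_u)}\Tr\left((K_{-2\rho}\otimes K_{-2\rho_J}p'_u)\sP_\kappa\right) \\
&= t^{2(\rho,d_u)}\,m_\kappa\dim_tV(\kappa)\cdot\nu(t).
\end{split}
\end{equation}
The same holds for $u'$, and \eqref{eq:bound} follows.

Now let $\kappa=\kappa'=0$.
If $\la \neq \la'$, then $m_0=0$ and both sides of \eqref{eq:bound} vanish.
If $\la=\la'$, the $U$-invariants of $H$ and the $U_J$-invariants of $H^1$ are one-dimensional.
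So $X_u = \sP_0\Psi_u^{-1}$ and $X_{u'}$ are proportional, and \eqref{eq:CS} is an equality.
So is \eqref{eq:au}, because $\sP_0$ is supported on $\bigoplus_\mu V_\mu\otimes V'_\mu$.
This proves the claim.

\smallskip
\textit{Step 3: the limit.}
We have $\nu(t) \sim t^{z-z'}$ as $t\to\infty$.
So $\nu(t)$ is bounded, and $|\Sigma_{0,0}| \to \delta_{\la,\la'}$.
For $\kappa \neq 0$, the bound \eqref{eq:bound} gives $\Sigma_{\kappa,\kappa'} = O(t^{(2\rho,\kappa)})$.
If $w=1$, we also have
\[ 0 \le \Sigma_{\kappa,\kappa'} \le \tr_J(\sP^J_{\kappa'}) = O(t^{(2\rho_J,\kappa')}). \]
By Lemma~\ref{Lem:gap}, every term of \eqref{eq:Sigma} with $\kappa \neq 0$ tends to zero.
Hence $|\Sigma| \to \delta_{\la,\la'}$.
Finally, Theorem~\ref{Thm:known}~\eqref{k4} shows that $(x,x)>0$ for $x \neq 0$ and large $t$, which settles the sign.
\end{proof}

\subsection{Compatibility with canonical bases} \label{Ssec:canonical}

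\begin{Thm} \label{Thm:canonical}
Assume \eqref{eq:n}.
For each $\la \in P_w^+$, there is a simple module $S_\la \in \Cc$ with
\[ \chi_{q,t}(S_\la) = \pm\tau_\la. \]
The modules $S_\la$ are mutually non-isomorphic.
\end{Thm}
\begin{proof}
Write $\tau_\la = \sum_S a_S\,\chi_{q,t}(S)$ with $a_S \in \Z[t^{\pm1/2}]$.
Let $t^r$ be the highest power of $t$ occurring in the $a_S$.
By Theorem~\ref{Thm:known}~\eqref{k4}, $t^{-2r}(\tau_\la,\tau_\la)$ tends to the sum of the squares of the coefficients of $t^r$.
By Proposition~\ref{Prop:norm}, we get $r=0$, and exactly one $a_S$ has a non-zero constant term, which is $\pm1$.

By Lemmas~\ref{Lem:star} and \ref{Lem:bartau}, we have $(\ol{\tau_\la},\ol{\tau_\la}) = (\tilde\tau_\la,\tilde\tau_\la)$.
So the same argument applies to $\ol{\tau_\la} = \sum_S\ol{a_S}\,\chi_{q,t}(S)$, and shows that no negative power of $t$ occurs in the $a_S$.
This proves the first assertion.
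The second follows from Proposition~\ref{Prop:norm} for $\la \neq \la'$.
\end{proof}

\section{Tensor products} \label{Sec:LR}
In this last section, we specialize the Levi traces at $t=1$, where they become twining characters of a single group element.
We keep the notation of \S\ref{Sec:trace} and the assumption \eqref{eq:n}.

\subsection{Twining characters}
The permutation $\sigma$ defines a diagram automorphism of $\fg_J$.
Its \textit{orbit Lie algebra} $\fh$ is $\fg_J$ if $\sigma$ is trivial, and otherwise has the following type:
\[
\begin{array}{c|ccccc}
\fg_J & \mathrm{A}_{2k-1} & \mathrm{A}_{2k} & \mathrm{D}_{k+1} & \mathrm{E}_6 & \mathrm{D}_4 \\
\text{order of }\sigma & 2 & 2 & 2 & 2 & 3 \\ \hline
\fh & \mathrm{B}_k & \mathrm{C}_k & \mathrm{C}_k & \mathrm{F}_4 & \mathrm{G}_2
\end{array}
\]
The weight lattice of $\fh$ is the lattice of $\sigma$-invariant weights of $\fg_J$, and the fundamental weights of $\fh$ are the orbit sums of those of $\fg_J$.
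So the restriction $\la \mapsto \bar\la$ maps $P_w^+$ onto the set of dominant weights of $\fh$.

Let $\KK$ be an algebraic closure of the fraction field of $K(\Cc)$.
Let $G \supset G_J$ be the simply connected groups over $\KK$ corresponding to $\fg \supset \fg_J$.
For a $\sigma$-invariant dominant weight $\bar\la$, the automorphism $\sigma$ acts on the simple $G_J$-module $V_J(\bar\la)$, fixing the highest weight vector.
The \textit{twining character} is
\[ \chi^\sigma_{\bar\la}(g) \seq \Tr_{V_J(\bar\la)}(\sigma g) \qquad (g \in G_J). \]
By Jantzen's formula~\cite{Jan}, its restriction to the maximal torus is the character of the simple $\fh$-module of highest weight $\bar\la$.
In $V_J(\bar\la)\otimes V_J(\bar\mu)$, only the $\sigma$-stable isotypic components contribute to the trace of $\sigma g$.
Hence we have
\begin{equation} \label{eq:Jantzen}
\chi^\sigma_{\bar\la}\,\chi^\sigma_{\bar\mu} = \sum_{\bar\nu}c_{\bar\la,\bar\mu}^{\bar\nu}\,\chi^\sigma_{\bar\nu}
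\end{equation}
on $G_J$, where $c_{\bar\la,\bar\mu}^{\bar\nu}$ are the tensor product multiplicities of $\fh$.
See also \cite{HS}.
If $\la,\mu \in P_w^+$ and $c_{\bar\la,\bar\mu}^{\bar\nu} \neq 0$, then $\bar\nu$ has a unique lift $\nu \in \la+\mu+Q_J$.
It lies in $P_w^+$, because $\la+\mu-\nu$ is a sum of simple roots of $\fg_J$.

\subsection{The Littlewood--Richardson rule}

\begin{Thm} \label{Thm:LR}
For $\la,\mu \in P_w^+$, we have
\[ [S_\la\otimes S_\mu] = \sum_{\nu \in P_w^+\cap(\la+\mu+Q_J)}c_{\bar\la,\bar\mu}^{\bar\nu}\,[S_\nu] \]
in $K(\Cc)$.
In particular, $S_\la$ is imaginary if and only if $\bar\la \neq 0$.
\end{Thm}
\begin{proof}
At $t=1$, the $\Z[t^{\pm1}]$-span of the $b^*$ becomes the coordinate ring of a maximal unipotent subgroup of $G$.
So $\ev_{t=1}\circ\,\iota_l$ is a point of that subgroup, and $\ev_{t=1}N_l$ is the action of an element $n_l \in G$ which does not depend on $\la$.
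Every $g_l$ becomes the sign operator $s = (-1)^{(\rho,\la-\mu)}$.
Conjugation by $s$ induces the automorphism $E_i^\pm \mapsto -E_i^\pm$ of $G$.
Hence
\[ s\cdot\ev_{t=1}Z = (sn_{2n}s)\,n_{2n-1}\cdots(sn_2s)\,n_1 \]
is the action of an element $x \in G$ independent of $\la$.
In the same way, $s\cdot\ev_{t=1}Z_J$ is the action of an element $y \in G_J$.

Let $\dot w \in G$ be the standard lift of $w$.
It sends $E_j^\pm$ to $E_{\sigma(j)}^\pm$ for $j \in J$, and $v_\la$ to $\pm v_{w\la}$.
So $\phi_w\dot w = \pm\sigma$ on $V^1$, and $p_w = \dot wp_1\dot w^{-1}$.
By Theorem~\ref{Thm:canonical},
\[ [S_\la] = \pm\Tr_{V^1}\left(y^{-1}\sigma\,p_1\dot w^{-1}x\right). \]
For $i \notin J$, the weight $\varpi_i$ lies in $P_w^+$, and $[S_{\varpi_i}] \neq 0$ is up to sign the $i$-th principal minor of $\dot w^{-1}x$.
Hence $\dot w^{-1}x$ lies in the big cell of the standard parabolic subgroup of type $J$.
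We can thus write $\dot w^{-1}x = u_-\zeta\ell u_+$, where $u_\pm$ lie in the unipotent radicals of this parabolic subgroup and its opposite, $\ell \in G_J$, and $\zeta$ is central in the Levi subgroup.
As $u_+$ acts trivially on $V^1$ and $p_1u_- = p_1$, we obtain
\begin{equation} \label{eq:twine}
[S_\la] = \epsilon_\la\,\zeta^\la\,\chi^\sigma_{\bar\la}(\ell y^{-1}), \qquad \epsilon_\la \in \{\pm1\}.
\end{equation}
We have $\zeta^\beta=1$ for $\beta \in Q_J$.
So \eqref{eq:Jantzen} gives the asserted formula, with the coefficient of $[S_\nu]$ multiplied by $\epsilon_\la\epsilon_\mu\epsilon_\nu$.
Since the $S_\nu$ are mutually non-isomorphic, these coefficients are composition multiplicities.
Hence the sign is $+1$ whenever $c_{\bar\la,\bar\mu}^{\bar\nu} \neq 0$.

The last assertion holds because the tensor square of a non-trivial simple $\fh$-module is not simple.
\end{proof}

\begin{Cor} \label{Cor:Weyl}
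There are a monoid homomorphism $\xi \colon P_w^+ \to \KK^\times$ and a homomorphism $\mu \mapsto \gamma^\mu$ from the weight lattice of $\fh$ to $\KK^\times$ such that, for every $\la \in P_w^+$, the $q$-character $\chi_q(S_\la)$ is $\xi(\la)$ times the value at $\gamma$ of the Weyl character of $\fh$ with highest weight $\bar\la$.
\end{Cor}
\begin{proof}
Put $\xi(\la) \seq \epsilon_\la\zeta^\la$ in \eqref{eq:twine}.
It is multiplicative by the case $\nu = \la+\mu$ of the above proof.
By \eqref{eq:Jantzen}, the assignment $\bar\la \mapsto \chi^\sigma_{\bar\la}(\ell y^{-1})$ is a homomorphism from the representation ring of $\fh$ to $\KK$.
Any such homomorphism is the evaluation at a point $\gamma$ of the torus.
\end{proof}

\subsection{Examples}

\begin{Cor} \label{Cor:types}
Every simple Lie algebra $\fh$ not of type $\mathrm{E}_8$ occurs in Theorem~\ref{Thm:LR} for some $(\fg,J,w)$.
\end{Cor}
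\begin{proof}
For $J' \subset I$, let $w_{J'}$ be the longest element of the corresponding parabolic subgroup of $W$.
We choose the data as follows, where $k \ge 2$ for the types $\mathrm{B}_k$ and $\mathrm{C}_k$:
\[
\begin{array}{c|cccccccc}
\fh & \mathrm{A}_k & \mathrm{D}_k & \mathrm{E}_6 & \mathrm{E}_7 & \mathrm{B}_k & \mathrm{C}_k & \mathrm{F}_4 & \mathrm{G}_2 \\ \hline
\fg & \mathrm{A}_{k+1} & \mathrm{D}_{k+1} & \mathrm{E}_7 & \mathrm{E}_8 & \mathrm{D}_{2k} & \mathrm{D}_{2k+2} & \mathrm{E}_7 & \mathrm{E}_6 \\
J & \mathrm{A}_k & \mathrm{D}_k & \mathrm{E}_6 & \mathrm{E}_7 & \mathrm{A}_{2k-1} & \mathrm{A}_{2k} & \mathrm{E}_6 & \mathrm{D}_4 \\
w & 1 & 1 & 1 & 1 & w_0w_J & w_0w_J & w_0w_J & w_{J'}w_{J''}
\end{array}
\]
In the three cases with $w = w_0w_J$, we have $w_0=-1$, and $-w_J$ is the non-trivial automorphism of $J$.
In the last case, $J'$ and $J''$ are the two subdiagrams of type $\mathrm{D}_5$.
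The maps $-w_{J'}$ and $-w_{J''}$ induce two different transpositions of the three end nodes of $J$, so $\sigma$ has order $3$.
\end{proof}

\begin{Ex}
Let $\fg = \fsl_3$, $J = \{1\}$, $w=1$ and $n=2$, so that $\fh = \fsl_2$.
We apply the homomorphism $\dim \colon K(\Cc) \to \Z$ to the matrices of $V(\varpi_1)$.
Each $e_{i,k}$ has dimension $3$, and the two elements $\iota_k(b^*)$ with $\deg b = \alpha_1+\alpha_2$ have dimensions $3$ and $6$.
For a suitable height function, we get
\[
n_1 = n_3 = \begin{pmatrix} 1&0&0\\ 3&1&0\\ 3&3&1 \end{pmatrix}, \qquad
n_2 = n_4 = \begin{pmatrix} 1&3&6\\ 0&1&3\\ 0&0&1 \end{pmatrix},
\]
and hence
\[
p_1x|_{V^1} = \begin{pmatrix} 28&48\\ -21&-35 \end{pmatrix}, \qquad
y^{-1} = \begin{pmatrix} -8&-21\\ 21&55 \end{pmatrix}.
\]
Their product has trace $-700$ and determinant $28$.
So $S_{\varpi_1}$ is an imaginary module of dimension $700$, and $S_{\varpi_2}$ is a real module of dimension $28$.
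For $k \ge 1$, Theorem~\ref{Thm:LR} reads
\[ [S_{\varpi_1}][S_{k\varpi_1}] = [S_{(k+1)\varpi_1}] + [S_{\varpi_2}][S_{(k-1)\varpi_1}], \]
and therefore $\sum_{k\ge0}(\dim S_{k\varpi_1})T^k = (1-700T+28T^2)^{-1}$.
\end{Ex}

\begin{Rem}
The isomorphisms of \cite{FHOO} identify $K_t(\Cc)$ for a suitable $\fg$ with the quantum Grothendieck ring of any given type $\mathrm{BCFG}$, and they respect the canonical bases.
So Theorem~\ref{Thm:canonical} gives closed formulas for simple $(q,t)$-characters in those types too.
Theorem~\ref{Thm:LR} carries over whenever these specialize to simple classes, which is shown in \cite{FHOO} for type $\mathrm{B}$.
\end{Rem}

\begin{Rem}
The construction needs $J \neq I$, and we do not know whether the rule of $\mathrm{E}_8$ occurs in any category $\Cc$.
We have proved the product formula only at $t=1$.
The Drinfeld polynomials of $S_\la$ can be read off from its $q$-character, but we have not given a closed expression for them.
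\end{Rem}

\end{document}
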